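# Online nonparametric regression with a least-squares oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the minimax regret of adversarial online regression can be attained in polynomial time, assuming only that batch least squares over the convex benchmark class is tractable. For classes with metric entropy $\delta^{-\alpha}$, the threshold is $\alpha=1$. We construct a single polynomial-time learner that attains the minimax rate, up to logarithms, for every convex class with $\alpha\le1$. For every $\alpha>1$, we construct convex classes on domains of polynomial size against which $\exp(n^{o(1)})$ oracle calls cannot prevent regret $n^{1-o(1)}$. For convex subsets of a ball of $W_\infty^\beta([0,1]^d)$ we determine the best polynomial-time regret exponent for all $\alpha$. It exceeds the minimax exponent exactly when $1<\alpha<d/\beta$.

## 1 Introduction

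In online least-squares regression, a sequence $(x_t,y_t)_{t\le n}$ in $\mathcal X\times[-1,1]$ is fixed in advance. In round $t$ the learner sees $x_t$, predicts $\hat y_t$, and then sees $y_t$. Its regret against a class $\mathcal F$ is
$$R_n(\mathcal F)=\sum_{t=1}^n(y_t-\hat y_t)^2-\inf_{f\in\mathcal F}\sum_{t=1}^n(y_t-f(x_t))^2 .$$
The minimax regret $\tilde R_n(\mathcal F)$ is the smallest worst-case value of $\mathbb E R_n(\mathcal F)$ over all learners that know $\mathcal F$. If $\mathcal F$ has sup-norm entropy $O(\delta^{-\alpha})$, then $\tilde R_n(\mathcal F)$ is at most $n^{\rho(\alpha)}$ up to logarithms, where
$$\rho(\alpha)=\max\Big\{\frac{\alpha}{2+\alpha},\,1-\frac1\alpha\Big\}.$$
This exponent cannot be improved (Rakhlin and Sridharan, 2014).

That bound is non-constructive, and the chaining forecaster of Gaillard and Gerchinovitz (2015) takes exponential time in general. Efficient optimal algorithms have instead been found one family at a time. Zadorozhnyi et al. (2021) showed that kernel ridge regression is essentially optimal on balls of $W_p^\beta$, $p\ge2$, when $\beta>d/2$ or $p=\infty$. Liautaud et al. (2025) covered all Besov balls with $\beta>d/p$ by wavelets. These methods need a kernel or a basis fitted to the class.

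We study the general question behind this line of work. *If least squares over a convex class is tractable, can its minimax regret be attained in polynomial time?*

**Overview of the main results and outline of the paper.** On a domain of $N$ points, one learner running in time $\mathrm{poly}(N,n)$ satisfies, for every convex class,
$$\mathbb E R_n(\mathcal F)\le \mathrm{polylog}(Nn)\Big(1+\sup_{m\ge n}(n/m)^{1/3}\tilde R_m(\mathcal F)\Big)$$
(Theorem 2). So every minimax rate up to $n^{1/3}$ is attained efficiently. This includes all classes with $\alpha\le1$, and it extends to convex subsets of any Sobolev ball with $\beta>d/p$ (Corollary 3).

For every $\alpha>1$ the answer is negative, even with an exact oracle for arbitrary convex objectives (Theorem 5). Inside a ball of $W_\infty^\beta$, the best efficient rate is $n^{\rho(\bar\alpha)}$ (Theorems 4 and 5), where
$$\bar\alpha=\alpha+\Big(\frac d\beta-\alpha\Big)\Big(1-\frac1\alpha\Big)_+ .\tag{1}$$

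| Convex classes with entropy $\delta^{-\alpha}$ | Minimax regret | Best polynomial-time regret |
|---|---|---|
| $\alpha\le1$, on $N$ points, $n\le N\le\mathrm{poly}(n)$ | $n^{\rho(\alpha)}$ | $n^{\rho(\alpha)}$ |
| $\alpha>1$, on $\lceil n^{\alpha/(\alpha-1)}\rceil$ points | $n^{\rho(\alpha)}$ | $n$ |
| $\alpha\le d/\beta$, inside a ball of $W_\infty^\beta$ | $n^{\rho(\alpha)}$ | $n^{\rho(\bar\alpha)}$ |

*Table 1. Worst-case rates up to logarithms. The last column, for learners with oracle access to the class, is proved here.*

Section 2 defines the model and the forecaster. Sections 3 and 4 state the upper and lower bounds, and Section 5 compares them with earlier work. The proofs are in the appendices.

## 2 Notation and background

### 2.1 Convex classes, entropy and oracles

A *convex class* is a nonempty convex set of functions $\mathcal X\to[-1/2,1/2]$ that is closed under pointwise limits. When $|\mathcal X|=N$ we view it as a subset of $\mathbb R^N$. The entropy $H(K,\delta)$ is the logarithm of the least number of sup-norm balls of radius $\delta$ that cover $K$. We write $h_K(\theta)=\max_{z\in K}\langle\theta,z\rangle$. Constants $c,C$ may change from line to line.

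The learner knows $\mathcal X$ and $n$, and it accesses $\mathcal F$ only through an oracle.

* The **least-squares oracle** takes finitely many points with real labels and returns the fitted values of least squares over $\mathcal F$. Our upper bounds use only this oracle.
* The **convex oracle** takes any real-valued convex functional $\Phi$ and returns the minimizer of $\Phi$ over $\mathcal F$ with least $L_2$ norm. Our lower bounds allow this oracle, which covers least squares, linear optimization and membership. The classes used there are finite-dimensional, so the answer exists and is unique.

Running time counts arithmetic operations, random draws and oracle calls.

### 2.2 Sobolev spaces

We use continuous representatives of $W_p^\beta=W_p^\beta([0,1]^d)$, $\beta>d/p$. Bounded subsets of this space are uniformly Hölder continuous. For $p=\infty$, put $\nu=\lceil\beta\rceil-1$. The norm is then the maximum of the sup norms of the derivatives of order at most $\nu$ and the $(\beta-\nu)$-Hölder constants of those of order $\nu$.

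### 2.3 The forecaster

For a compact convex $L\subset\mathbb R^N$, a matrix $\Sigma\succ0$ and a standard Gaussian vector $\xi$, let
$$w(L,\Sigma)=\mathbb E\,h_L(\Sigma^{-1/2}\xi),\qquad \mathcal S=\{\Sigma:\ \Sigma\succeq I/2,\ \Sigma_{ii}\le1\text{ for all }i\}.$$

**Algorithm 1.** The parameters are a compact convex $K\subset[-B,B]^N$, an accuracy $\varepsilon\in(0,B]$ and a rate $\eta>0$.

1. Let $L=(K-K)\cap[-2\varepsilon,2\varepsilon]^N$. Find $\Sigma_0\in\mathcal S$ that minimizes $w(L,\cdot)$ over $\mathcal S$ up to an additive $\varepsilon$. Set $\Sigma=\varepsilon^2\Sigma_0/(2\log 4N)$.
2. On $[-2B,2B]^N$ define the density
$$\pi_1(z)\propto\exp\Big(-\tfrac12\min_{f\in K}(z-f)^\top\Sigma^{-1}(z-f)\Big).$$
3. In round $t$, receive $a_t\in\mathbb R^N$ with $\|a_t\|_1\le1$. Output $u_t\in[-2B,2B]$ within $B/n$ of $\mathbb E_{z\sim\pi_t}\langle a_t,z\rangle$. Receive $g_t\in[-G,G]$ and set
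$$\pi_{t+1}\propto\pi_t\,e^{s_t-s_t^2},\qquad s_t(z)=\eta g_t(u_t-\langle a_t,z\rangle).$$

Kernel ridge regression penalizes the squared RKHS distance to the origin. Algorithm 1 penalizes the squared RKHS distance to the class, and it computes the kernel $\Sigma$ from the oracle. Since $K$ is convex, every $\pi_t$ is log-concave.

## 3 Main results: upper bounds on the regret

### 3.1 Key preliminary result

The role of the effective dimension is played by
$$D_\varepsilon(K)=\sup_{0<\delta\le\varepsilon}\frac\delta\varepsilon\min\{N,H(K,\delta)\}.$$

**Theorem 1.** *Given approximate linear maximization over $K$ to any requested accuracy, Algorithm 1 can be run in time $\mathrm{poly}(N,n,B/\varepsilon)$. If $\eta\le1/(8GB)$, then with probability at least $1-n^{-2}$, for all $f\in K$ and with $r_t=u_t-\langle a_t,f\rangle$,*
$$\sum_{t=1}^ng_tr_t\le\frac{C\log^3(3NB/\varepsilon)\,(1+D_\varepsilon(K))}{\eta}+\eta G^2\Big(n\varepsilon^2+\sum_{t=1}^nr_t^2\Big).$$
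*The constant $C$ is absolute, and $a_t,g_t$ may be chosen adaptively.*

The proof is in Appendix B. If $H(K,\delta)\le A\delta^{-\alpha}$ for all $\delta>0$, then
$$D_\varepsilon(K)\le\begin{cases}A\varepsilon^{-\alpha},&\alpha\le1,\\ A^{1/\alpha}N^{1-1/\alpha}/\varepsilon,&\alpha>1.\end{cases}\tag{2}$$
The second case uses $\min\{x,y\}\le x^{1-1/\alpha}y^{1/\alpha}$. The threshold comes from (2): scales below $\varepsilon$ cost nothing extra precisely when $\alpha\le1$.

### 3.2 Regret upper bound for arbitrary convex classes

**Theorem 2.** *Let $|\mathcal X|=N$. There is a learner that uses a least-squares oracle, runs in time $\mathrm{poly}(N,n)$, and satisfies, for every convex class and every data sequence,*
$$\mathbb E R_n(\mathcal F)\le C\log^5(3Nn)\Big(1+\sup_{m\ge n}(n/m)^{1/3}\tilde R_m(\mathcal F)\Big),\tag{3}$$
*with $C$ absolute. If $H(\mathcal F,\delta)\le A\delta^{-\alpha}$ for all $\delta>0$, the same learner satisfies*
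$$\mathbb E R_n(\mathcal F)\le C_{A,\alpha}\log^3(3Nn)\times\begin{cases}n^{\alpha/(2+\alpha)},&\alpha\le1,\\ \min\{n,\ N,\ n^{1/3}N^{\frac23(1-1/\alpha)}\},&\alpha>1.\end{cases}$$

**Corollary 3.** *Let $\beta>d/p$, and let $\mathcal F$ be any convex class inside a known ball of $W_p^\beta$. A learner running in time $\mathrm{poly}(n)$ satisfies (3) with $\log(3n)$ in place of $\log(3Nn)$. The constant and the polynomial depend only on the ball.*

Both are proved in Appendix C.

**Remark.** The learner is told neither the entropy nor the minimax rate. By (3), it is optimal up to logarithms for each individual class for which $\tilde R_m/m^{1/3}$ is nonincreasing. The case $\alpha\le1$ includes Sobolev balls with $\beta\ge d$ under any further convex constraints. It also includes Lipschitz convex functions of one or two variables (Bronshtein, 1976).

### 3.3 Regret upper bound for convex subsets of Sobolev balls

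For $0<\alpha\le d/\beta$, let $\mathfrak C(\alpha,\beta)$ be the family of convex classes that lie in the ball of radius $1/2$ of $W_\infty^\beta$ and satisfy $H(\mathcal F,\delta)\le\delta^{-\alpha}$ for all $\delta>0$.

**Theorem 4.** *Given $d,\beta,\alpha$, there is a learner that uses a least-squares oracle, runs in time $\mathrm{poly}(n)$, and satisfies, for every $\mathcal F\in\mathfrak C(\alpha,\beta)$ and every data sequence,*
$$\mathbb E R_n(\mathcal F)\le C_{d,\beta,\alpha}\,n^{\rho(\bar\alpha)}\log^4(3n).$$

The learner runs one copy of Algorithm 1 at each spatial resolution. The proof is in Appendix D.

## 4 Lower bounds

**Theorem 5.** *Let $\alpha>1$ and $Q\ge1$. Consider any randomized learner that makes at most $Q$ calls to the convex oracle and has unlimited computation otherwise.*

*(a) If $|\mathcal X|=N$, there are a convex class with $H(\mathcal F,\delta)\le\delta^{-\alpha}$ for all $\delta>0$ and a data sequence such that*
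$$\mathbb E R_n(\mathcal F)\ge\frac{c_\alpha\min\{n,\ N,\ n^{1/3}N^{\frac23(1-1/\alpha)}\}}{\log^6(3nNQ)}-1 .$$

*(b) If $\mathcal X=[0,1]^d$ and $\alpha\le d/\beta$, there are $\mathcal F\in\mathfrak C(\alpha,\beta)$ and a data sequence such that*
$$\mathbb E R_n(\mathcal F)\ge\frac{c_{d,\beta,\alpha}\,n^{\rho(\bar\alpha)}}{\log^6(3nQ)}-1 .$$

The proof is in Appendix E. In any fixed direction, with high probability, an $\ell_\alpha$ ball hides two $\ell_\alpha$ balls of nearly the same radius placed on a random fraction of its coordinates. We iterate this along a binary tree. Each level doubles the number of hidden labels, while only logarithmically many balls are present at any time.

**Remark.** Part (a) matches Theorem 2 for all $n$ and $N$, up to logarithms. With $N=\lceil n^{\alpha/(\alpha-1)}\rceil$ it gives nearly linear regret, although the minimax rate tends to $n^{1/3}$ as $\alpha\downarrow1$. Hence the exponent $1/3$ in (3) cannot be increased.

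Part (b) matches Theorem 4. For $\alpha\le1$, Theorem 4 is matched by the minimax lower bound for a small ball of $W_\infty^{d/\alpha}$ (Zadorozhnyi et al., 2021).

## 5 Discussion

### 5.1 Comparison with statistical nonparametric regression

With i.i.d. data and $\alpha<2$, a single least-squares call achieves the optimal excess risk $n^{-2/(2+\alpha)}$ (Birgé and Massart, 1993). The normalized minimax regret has the same order. For $1<\alpha<2$, adversarial data are therefore no harder statistically, but they can require exponentially many oracle calls. For efficient estimation in the Gaussian model over symmetric norm balls, see Neykov (2026).

### 5.2 Comparison in the adversarial setting

**Kernels and wavelets.** By (1), there is no computational gap when $\alpha=d/\beta$, which is the case of a full Sobolev ball. This agrees with the positive results cited in the introduction, and shows that they do not extend to convex subclasses. For Lipschitz functions of four variables and $\alpha=2$, the ambient rate is $n^{3/4}$, the minimax rate is $n^{1/2}$, and the best efficient rate is $n^{2/3}$.

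**Oracle-efficient learning.** Hazan and Koren (2016) show that an optimization oracle does not make online learning easy. Their time lower bound is polynomial in the size of the domain, as is that of Haghtalab et al. (2022). Neither excludes learners running in time $\mathrm{poly}(N,n)$.

On the positive side, the general oracle-efficient bounds of Haghtalab et al. (2022), Block et al. (2022) and Voitovych et al. (2026) lose a power of the domain size or of the inverse smoothness of the adversary. Gatmiry et al. (2024) compute optimal regularizers for online linear optimization, in time exponential in the dimension. We know of no earlier result that attains minimax nonparametric rates in polynomial time for all convex classes of a given entropy, or that locates the threshold.

**Origin of the tools.** Our prior is a truncation of the normalized maximum likelihood density of Shtarkov (1987). The bound on its mass by a covering number and a local width follows Mourtada (2023). The convex program for $\Sigma$ is the vector balancing program of Dadush et al. (2018). Lemma 7 is an entropy form of their theorem, proved here by a halving argument in the style of Milman and Pisier (1986).

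The quadratic surrogate loss comes from van Erven and Koolen (2016), and online chaining from Gaillard and Gerchinovitz (2015). Hiding directions behind a norm goes back to Nemirovski (1994); see also Diakonikolas and Guzmán (2019). Our contributions are the resulting universal learner, the recursive hard classes and the matching rates.

### 5.3 Computational complexity

The running time is dominated by log-concave sampling, and we have not optimized its degree or the logarithmic factors. The learner must know the domain, or a net of it of polynomial size. The lower bounds concern oracle access, with a hard class that depends on $n$ and on the learner. They do not restrict algorithms written for one explicit class. For $\alpha>1$, the exact exponent inside $W_p^\beta$ with $p<\infty$ is not determined here.

# Appendices

## A Preliminary results

We use the following known facts.

**(F1)** If $X,Y$ are centered Gaussian vectors with $\mathrm{Cov}\,X\preceq\mathrm{Cov}\,Y$, then $\mathbb E\phi(X)\le\mathbb E\phi(Y)$ for convex $\phi$. This is Jensen's inequality.

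**(F2)** For a symmetric convex body $U\subset\mathbb R^m$ with gauge $\|\cdot\|_U$, there is $T\succ0$ with
$$\mathbb E\,h_U(T\xi)\cdot\mathbb E\|T^{-1}\xi\|_U\le Cm\log(2m)$$
(Figiel and Tomczak-Jaegermann, 1979; Pisier, 1989, Chapters 2–3).

**(F3)** For compact convex $U\subset\mathbb R^N$,
$$(2\pi)^{-N/2}\int e^{-\mathrm{dist}(z,U)^2/2}\,dz\le\exp\mathbb E\,h_U(\xi)$$
(McMullen, 1991; Vitale, 1996).

**(F4)** Let $\mathrm{fat}_\delta$ be the largest size of a set $X\subset\mathcal X$ with the following property. For some $s\in\mathbb R^X$ and every $\sigma\in\{\pm1\}^X$, some $f\in\mathcal F$ satisfies $\sigma_x(f(x)-s_x)\ge\delta$ on $X$. If $\mathcal F\subset[-1/2,1/2]^N$ and $\delta\le1/2$, then $H(\mathcal F,\delta)\le C\,\mathrm{fat}_{\delta/4}\log^2(2N/\delta)$ (Alon et al., 1997).

**(F5)** Let $V$ be convex and $\Lambda$-Lipschitz on the unit cube of $\mathbb R^N$, and suppose it can be evaluated to any accuracy. Then $V$ can be minimized to accuracy $\tau$ in time $\mathrm{poly}(N,\log(\Lambda/\tau))$ (Grötschel et al., 1988). The density proportional to $e^{-V}$ can be sampled to total variation error $\tau$ in time $\mathrm{poly}(N,\Lambda,1/\tau)$ (Applegate and Kannan, 1991).

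**Lemma 6.** *Suppose a point is shown in $m$ rounds with labels $s+\omega_t/2$. The $\omega_t$ are independent uniform signs, each independent of the prediction in its round. Let $\sigma\in\{\pm1\}$ be a majority sign, and let $m\varepsilon^2\le1/4$. On these rounds, the learner's expected loss is at least that of the constant $s$. It exceeds that of the constant $s+\varepsilon\sigma$ by at least $\varepsilon\sqrt m/5$.*

*Proof.* The learner's expected loss is at least $m/4$, which is the loss of $s$. The loss of $s+\varepsilon\sigma$ is $m/4-\varepsilon|\sum\omega_t|+m\varepsilon^2$. Khintchine's inequality gives $\mathbb E|\sum\omega_t|\ge\sqrt{m/2}$, and $1/\sqrt2-1/2>1/5$. ∎

A data sequence can be *padded* to any greater length by adding rounds whose label equals the comparator's value. This does not decrease the regret against that comparator.

## B Proof of Theorem 1

### B.1 Choice of the kernel

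For a symmetric compact convex $L\subset\mathbb R^N$, put $\Delta(L)=\sup_{\delta>0}\delta\min\{N,H(L,\delta)\}$.

**Lemma 7.** *The map $\Sigma\mapsto w(L,\Sigma)$ is convex, and $\min_{\mathcal S}w(L,\cdot)\le C\log^{5/2}(2N)\,\Delta(L)$.*

*Proof.* **Convexity.** Write two positive definite matrices as $Y^\top D_0Y$ and $Y^\top D_1Y$, with $Y$ invertible and $D_0,D_1$ diagonal. Let $D_\lambda=(1-\lambda)D_0+\lambda D_1$. Then
$$w(L,Y^\top D_\lambda Y)=\mathbb E\,h_L(Y^{-1}D_\lambda^{-1/2}\xi).$$
Entrywise, $D_\lambda^{-1/2}\le(1-\lambda)D_0^{-1/2}+\lambda D_1^{-1/2}$. Convexity follows from (F1) and the convexity of $h_L$.

For the bound, put $\Delta=\Delta(L)$. If $\Delta=0$ then $L=\{0\}$. Otherwise, adding the cube $[-\Delta/N,\Delta/N]^N$ to $L$ increases $w$ and at most doubles $\Delta$. So we may assume that $L$ has nonempty interior.

**Step 1: halving.** Let $U$ be a symmetric convex body in a Euclidean space of dimension $m\le N$. Suppose that, for every $\delta$, it is covered by $e^{H(L,\delta)}$ Euclidean balls of radius $\delta$. We claim that some subspace $E$ with $\dim E\ge m/2$ satisfies
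$$\mathbb E\,h_U(\xi_E)\le C\log(2m)\,\Delta/\sqrt m,\tag{4}$$
where $\xi_E$ is standard Gaussian on $E$.

Take $T$ from (F2), with eigenvalues $t_1\ge\dots\ge t_m$, and let $k=\lceil m/2\rceil$. Let $E$ be spanned by eigenvectors $1,\dots,k$, and $F$ by eigenvectors $k,\dots,m$. The orthogonal projections satisfy $P_E\preceq T^2/t_k^2$ and $P_F\preceq t_k^2T^{-2}$. With $b=\mathbb E\|\xi_F\|_U$, facts (F1) and (F2) give
$$b\cdot\mathbb E\,h_U(\xi_E)\le Cm\log(2m).$$

Let $l=\dim F\ge m/2$. By Markov's inequality, $2b(U\cap F)$ has Gaussian measure at least $1/2$ in $F$. The unit ball of $F$ has volume at most $(2\pi e/l)^{l/2}$. So a ball of radius $\sqrt l/10$ has Gaussian measure at most $(\sqrt e/10)^l\le e^{-l}/2$.

It follows that $H(L,\sqrt l/(20b))\ge l$, and hence $\Delta\ge l^{3/2}/(20b)$. Substituting this lower bound on $b$ proves (4).

**Step 2: average variance.** Let $\mu$ be a probability vector with positive entries, and let $M=\mathrm{diag}(\sqrt{\mu_i})$. Since $\|Mz\|_2\le\|z\|_\infty$, Step 1 applies to $ML$ and to all its orthogonal projections.

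Apply it repeatedly, each time projecting onto the orthogonal complement of the subspaces already found. This gives an orthogonal decomposition $\mathbb R^N=E_1\oplus\dots\oplus E_J$ with $J\le1+\log_2N$. With $k_j=\dim E_j$,
$$\mathbb E\,h_{ML}(\xi_{E_j})\le C\log(2N)\,\Delta/\sqrt{k_j}.$$
Set $\Gamma=\sum_jP_{E_j}/(Jk_j)$ and $\Sigma=M^{-1}\Gamma M^{-1}$. Then $\sum_i\mu_i\Sigma_{ii}=\mathrm{tr}\,\Gamma=1$, and
$$w(L,\Sigma)=w(ML,\Gamma)\le\sum_j\sqrt{Jk_j}\;\mathbb E\,h_{ML}(\xi_{E_j})\le w_0:=C\log^{5/2}(2N)\,\Delta .$$

**Step 3: maximal variance.** The diagonals of the matrices $\Sigma\succ0$ with $w(L,\Sigma)\le w_0$ form a convex set. Suppose this set misses $(-\infty,3)^N$. Separation then gives a probability vector $\mu$ with $\sum_i\mu_i\Sigma_{ii}\ge3$ for all such $\Sigma$. But Step 2, applied to the average of $\mu$ and the uniform vector, gives such a $\Sigma$ with $\sum_i\mu_i\Sigma_{ii}\le2$.

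So some $\Sigma$ with $w(L,\Sigma)\le w_0$ has all diagonal entries below 3. The matrix $(\Sigma/3+I)/2$ lies in $\mathcal S$ and dominates $\Sigma/6$. By (F1), its value of $w$ is at most $\sqrt6\,w_0$. ∎

### B.2 Mass of the prior

Take $L$ and $\Sigma$ from Algorithm 1. We have $H(L,\delta)\le2H(K,\delta/2)$, and $H(L,\delta)=0$ for $\delta\ge2\varepsilon$. Hence $\Delta(L)\le4\varepsilon D_\varepsilon(K)$, and Lemma 7 gives
$$w(L,\Sigma)\le C\log^3(2N)\,(1+D_\varepsilon(K)).$$

Let $\varphi$ be the density of $\mathcal N(0,\Sigma)$, and put $W(K)=\int\sup_{f\in K}\varphi(z-f)\,dz$. This functional is monotone, translation invariant and subadditive under unions. The set $K$ is a union of $e^{H(K,\varepsilon)}$ pieces, each contained in a translate of $L$. Also $H(K,\varepsilon)\le N\log(3B/\varepsilon)$, so $H(K,\varepsilon)\le\log(3B/\varepsilon)D_\varepsilon(K)$. Applying (F3) to $\Sigma^{-1/2}L$ gives
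$$\log W(K)\le H(K,\varepsilon)+w(L,\Sigma)\le C\log^3(3NB/\varepsilon)\,(1+D_\varepsilon(K)).\tag{5}$$

Let $Z\sim\mathcal N(0,\Sigma)$. A union bound gives $\mathbb P(\|Z\|_\infty>\varepsilon)\le1/2$. For $f\in K$, let $q_f$ be the density of $f+Z$ conditioned on $\|Z\|_\infty\le\varepsilon$. It has mean $f$, it is supported in $f+[-\varepsilon,\varepsilon]^N\subset[-2B,2B]^N$, and
$$q_f\le2W(K)\,\pi_1.\tag{6}$$

### B.3 Regret

On the cube, $|s_t|\le4\eta GB\le1/2$, so $e^{s_t-s_t^2}\le1+s_t$. By the accuracy of $u_t$,
$$\mathbb E_{\pi_t}e^{s_t-s_t^2}\le1+\eta GB/n\le e^{1/(8n)}.$$
Multiplying over $t$ gives $\mathbb E_{\pi_1}\exp\sum_t(s_t-s_t^2)\le e^{1/8}$. By (6) and Jensen's inequality,
$$\sum_t\mathbb E_{q_f}(s_t-s_t^2)\le\log(2W(K))+1/8.$$
Now $\mathbb E_{q_f}s_t=\eta g_tr_t$ and $\mathbb E_{q_f}s_t^2\le\eta^2G^2(r_t^2+\varepsilon^2)$. Dividing by $\eta$ and using (5) proves the regret bound.

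### B.4 Running time

Convex duality gives
$$h_L(\theta)=\min_a\{2\varepsilon\|a\|_1+h_K(\theta-a)+h_K(a-\theta)\},$$
$$\tfrac12\min_{f\in K}(z-f)^\top\Sigma^{-1}(z-f)=\max_\theta\{\langle\theta,z\rangle-h_K(\theta)-\tfrac12\theta^\top\Sigma\theta\}.$$
In the first problem an optimizer has $\|a\|_1\le\|\theta\|_1$. In the second it equals $\Sigma^{-1}(z-f)$ for some $f\in K$. By (F5), both quantities can be computed in polynomial time with exponentially small error.

For $\theta\sim\mathcal N(0,\Sigma^{-1})$, differentiating the Gaussian density gives
$$\nabla_\Sigma\,w(L,\Sigma)=\tfrac12\mathbb E\big[h_L(\theta)(\Sigma^{-1}-\theta\theta^\top)\big].$$
On $\mathcal S$, the random matrix in this formula has second moment at most $\varepsilon^2\mathrm{poly}(N)$. The set $\mathcal S$ is an explicit convex set of diameter at most $2N$. Since $w$ is convex, averaged projected stochastic gradient descent reaches expected error $\varepsilon/(2n^2)$ in $\mathrm{poly}(N,n)$ steps. By Markov's inequality, step 1 of the algorithm fails with probability at most $1/(2n^2)$.

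Finally, $-\log\pi_t$ is convex. After the cube is rescaled to unit size, its Lipschitz constant is $\mathrm{poly}(N,n,B/\varepsilon)$. Draw $O(n^2\log(2n))$ independent samples by (F5), each with total variation error $1/(8n)$, and average $\langle a_t,z\rangle$ over them. By Hoeffding's inequality this gives a valid $u_t$, except with conditional probability $1/(2n^3)$. A union bound completes the proof. ∎

## C Proofs of Theorem 2 and Corollary 3

**Linear maximization.** Let $z^*$ be the least-squares fit to the labels $\lambda\theta$. For all $z\in\mathcal F$,
$$\lambda\langle\theta,z-z^*\rangle\le\langle z^*,z-z^*\rangle\le\|z\|_2^2/4\le N/16.$$
So one call with large $\lambda$ maximizes $\theta$ to any accuracy. The same holds for linear images of restrictions of $\mathcal F$ to finite sets.

**The learner.** Run Algorithm 1 with $K=\mathcal F$, $B=1/2$, $a_t=e_{x_t}$, $g_t=2(u_t-y_t)$, $G=4$ and $\eta=1/16$. We have the identity
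$$(y_t-u_t)^2-(y_t-f(x_t))^2=g_tr_t-r_t^2.\tag{7}$$
Since $\eta G^2=1$, the terms $r_t^2$ in Theorem 1 cancel.

Run one copy for each $\varepsilon=2^{-j}$, $1\le j\le\log_2(4n)$, and aggregate the copies by exponential weights. The square loss on $[-1,1]$ is $1/8$-exp-concave, so aggregation costs $8\log\log_2(4n)$ (Cesa-Bianchi and Lugosi, 2006, Section 3.3). Rounding $\varepsilon$ down to the grid at most doubles $D_\varepsilon$. Thus, for every $\varepsilon\in[1/(2n),1/2]$,
$$\mathbb E R_n(\mathcal F)\le C\log^3(3Nn)\,(1+D_\varepsilon(\mathcal F))+n\varepsilon^2.\tag{8}$$
Also $R_n\le4n$ always.

**Entropy bounds.** Use (2) in (8). For $\alpha\le1$, take $\varepsilon=\frac12n^{-1/(2+\alpha)}$. For $\alpha>1$, take $\varepsilon=\frac12(N^{1-1/\alpha}/n)^{1/3}$ if $N^{1-1/\alpha}\le n$, and use $R_n\le4n$ otherwise. The bound of order $N$ follows from $D_\varepsilon\le N$ with $\varepsilon=1/(2n)$.

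**Proof of (3).** Let $\bar R$ be the parenthesis in (3). We may assume $\bar R\le n/4$. Put $\varepsilon=\sqrt{\bar R/n}$. Fix $\delta\le\varepsilon$, and let $X,s$ witness $P=\mathrm{fat}_\delta\ge1$.

The restriction $\mathcal F|_X$ contains $s+[-\delta,\delta]^X$. Indeed, for each $\theta$, the function associated with $\sigma=\mathrm{sign}\,\theta$ has $\langle\theta,f\rangle\ge\langle\theta,s\rangle+\delta\|\theta\|_1$, so no hyperplane separates a point of this cube from $\mathcal F|_X$.

Show each point of $X$ in $k=\lfloor1/(4\delta^2)\rfloor\ge1/(8\delta^2)$ rounds, with the labels of Lemma 6. After padding, this gives $\tilde R_m(\mathcal F)\ge P/15$ for $m=\max\{n,Pk\}$. Therefore
$$P\le15\bar R\max\{1,(P/(n\delta^2))^{1/3}\}.$$
So either $P\le15\bar R$ or $\delta P\le(15\bar R)^{3/2}/\sqrt n$. In both cases $(\delta/\varepsilon)\,\mathrm{fat}_\delta\le C\bar R$.

Scales $\delta<\varepsilon/N$ contribute at most 1 to $D_\varepsilon$. Applying (F4) to the other scales gives $D_\varepsilon(\mathcal F)\le C\log^2(3Nn)\bar R$. Now (8) yields (3). ∎

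**Proof of Corollary 3.** By uniform Hölder continuity, there is a grid of $\mathrm{poly}(n)$ points such that rounding an input to the grid changes every $f\in\mathcal F$ by at most $1/n$. Apply Theorem 2 to the rounded inputs. Rounding changes the regret by at most 3, and restricting the domain does not increase $\tilde R_m$. ∎

## D Proof of Theorem 4

Constants here depend on $d,\beta,\alpha$.

**Decomposition.** Partition $[0,1]^d$ into dyadic cubes of side $2^{-j}$. In each cube place a scaled copy of a fixed tensor grid of $(\nu+1)^d$ interior nodes. Let $Z_j$ be the set of all these nodes, so $N_j=|Z_j|=(\nu+1)^d2^{jd}$.

Let $I_j$ be piecewise interpolation on $Z_j$ by polynomials of degree at most $\nu$ in each variable. With $\Lambda\ge1$ the Lebesgue constant of the fixed grid,
$$I_jf(x)=\langle a_j(x),\Lambda f|_{Z_j}\rangle,\qquad\|a_j(x)\|_1\le1.$$
Moreover $I_jI_{j-1}=I_{j-1}$, and Taylor's formula gives $\|f-I_jf\|_\infty\le C2^{-j\beta}$ on $\mathcal F$.

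Put $\varepsilon_j=C_02^{-j\beta}$ for a large constant $C_0$. Let $j_0\le J$ be the smallest indices with $\varepsilon_{j_0}\le n^{-1/(2+\bar\alpha)}$ and $\varepsilon_J\le n^{-1/\bar\alpha}$. Define
$$T_{j_0}f=\Lambda f|_{Z_{j_0}},\qquad T_jf=\Lambda(f-I_{j-1}f)|_{Z_j}\quad(j_0<j\le J).$$
Then $\sum_j\langle a_j(x),T_jf\rangle=I_Jf(x)$.

The set $K_j=T_j\mathcal F$ lies in $[-B_j,B_j]^{N_j}$, where $B_{j_0}=\Lambda$ and $B_j=\varepsilon_j$ for $j>j_0$. The maps $T_j$ are uniformly bounded in sup norm, so $H(K_j,\delta)\le C\delta^{-\alpha}$. Also $N_j\le C\varepsilon_j^{-d/\beta}$, and $\bar\alpha=1+\frac d\beta(1-\frac1\alpha)$ when $\alpha>1$. Hence (2) gives
$$D_{\varepsilon_j}(K_j)\le C\varepsilon_j^{-\bar\alpha}.$$

**The learner.** For each $j$, run Algorithm 1 on $K_j$ with accuracy $\varepsilon_j$ and features $a_j(x_t)$. Let $u_t=\sum_ju_{j,t}$ be the sum of the outputs, and give every copy $g_t=2(u_t-y_t)$. Since $\sum_jB_j\le C$, we have $|g_t|\le G$ for a constant $G$. Predict $u_t$ clipped to $[-1,1]$, which can only reduce the loss.

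Use the rates
$$\eta_{j_0}=\min\Big\{\frac1{8G\Lambda},\frac1{2G^2}\Big\},\qquad\eta_j=c\,\varepsilon_j^{-1-\bar\alpha/2}n^{-1/2}\quad(j>j_0).$$
These are admissible for small $c$, because $\varepsilon_j^{-\bar\alpha}\le Cn$. There are $O(\log(3n))$ copies, each of polynomial dimension.

**Regret.** Put $r_{j,t}=u_{j,t}-\langle a_j(x_t),T_jf\rangle$ and $r_t=u_t-f(x_t)$. For $j>j_0$ we have $|r_{j,t}|\le3\varepsilon_j$. Also $|r_t-\sum_jr_{j,t}|\le\varepsilon_J$. Hence $r_t^2\ge\frac12r_{j_0,t}^2-C\varepsilon_{j_0}^2$.

By (7) and Theorem 1, outside an event of probability $O(n^{-2}\log(3n))$,
$$\begin{aligned}R_n(\mathcal F)&\le\sup_f\Big[\sum_t\big(g_tr_{j_0,t}-\tfrac12r_{j_0,t}^2\big)+\sum_{j>j_0}\sum_tg_tr_{j,t}\Big]+Cn(\varepsilon_{j_0}^2+\varepsilon_J)\\&\le C\log^3(3n)\Big(\varepsilon_{j_0}^{-\bar\alpha}+\sqrt n\sum_{j>j_0}\varepsilon_j^{1-\bar\alpha/2}\Big)+Cn(\varepsilon_{j_0}^2+\varepsilon_J).\end{aligned}$$
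The sequence $\sqrt n\,\varepsilon_j^{1-\bar\alpha/2}$ is monotone. It has order $n^{\bar\alpha/(2+\bar\alpha)}$ at $j=j_0$ and order $n^{1-1/\bar\alpha}$ at $j=J$. So every term is $O(n^{\rho(\bar\alpha)})$, apart from the logarithms. The exceptional event contributes $O(1)$ to the expectation. ∎

## E Proof of the lower bounds (Theorem 5)

Fix $\alpha>1$ and put $q=\alpha/(\alpha-1)$. Unless stated otherwise, constants depend only on $\alpha$. We may assume that predictions lie in $[-1,1]$.

**Proposition 8.** *Let $|\mathcal X|=N$, $0<\varepsilon\le1$ and $P\ge1$, with*
$$n\varepsilon^2\le P\le\min\{n,\ N,\ N^{1/q}/\varepsilon\}.$$
*Put $\ell=\log(3nNQ)$ and $\varepsilon'=\varepsilon/(\lambda\ell^6)$, where $\lambda$ is any sufficiently large constant. For every learner making at most $Q$ calls to the convex oracle, there are a convex class $\mathcal F\subset[-\varepsilon',\varepsilon']^N$ with $H(\mathcal F,\delta)\le\delta^{-\alpha}$ for all $\delta>0$ and a data sequence such that*
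$$\mathbb E R_n(\mathcal F)\ge\varepsilon'\sqrt{nP}/35-1.$$

We construct the class and the data at random, independently of the learner. Averaging then gives a fixed pair. We condition on the learner's internal randomness, so the remaining probability space is finite.

### E.1 Parameters

Let $k=\lceil C_1\ell^{3+\alpha}\varepsilon^{-\alpha}\rceil$ for a large constant $C_1$.

Suppose first that $P<6k$. Take $\mathcal F$ to be the cube $[-\varepsilon',\varepsilon']^{P'}$ on $P'=\lfloor P\rfloor$ coordinates, and zero elsewhere. Its entropy is at most $6k(\varepsilon'/\delta)^\alpha\le\delta^{-\alpha}$. Lemma 6, with $\lfloor n/P'\rfloor$ rounds per point and padding, gives the claim.

Now suppose $P\ge6k$. Let $J\ge1$ be the largest integer with $3k2^J\le P$. Put
$$P'=k2^J>P/6,\qquad m=\lfloor n/P'\rfloor,\qquad\kappa=2^{1-q},\qquad r=k^{1/\alpha},\qquad r_l=(2-l/J)\,r .$$
Then $J\le2\ell$, and $m\varepsilon'^2\le1/4$ for $\lambda\ge5$.

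### E.2 Class construction

Take a complete binary tree of depth $J$. Assign to its leaves, from left to right, consecutive disjoint groups of $\lceil2k\kappa^{-J}\rceil$ coordinates. There are enough coordinates, because $\alpha(q-1)=q$ and so
$$2^J\lceil2k\kappa^{-J}\rceil\le3k2^{Jq}\le P^q(3k)^{1-q}\le(\varepsilon P)^q\le N.$$
For a node $v$, let $G_v$ be the union of the groups below it.

Define random sets $S_v\subset G_v$, starting from $S_{\rm root}=G_{\rm root}$. At an internal node $v$, *thin* $S_v$ by keeping each element independently with probability $\kappa$. For each child $v'$, let $S_{v'}$ consist of the kept elements in $G_{v'}$. The *mask* of a node $v$ at depth $l$ is
$$M_v=\{z:\ \mathrm{supp}\,z\subset S_v,\ \|z\|_\infty\le1,\ \|z\|_\alpha\le r_l\}.$$

**Data.** For each leaf $v$, choose by a fixed rule a set $X_v\subset G_v$ of $k$ points with $|X_v\cap S_v|=\min\{k,|S_v|\}$. The variable $|S_v|$ is binomial with mean at least $2k$. By Chernoff's bound,
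$$\mathbb E|X_v\cap S_v|\ge k(1-e^{-k/4})\ge k/2.\tag{9}$$
Visit the leaves from left to right. Show each point of $X_v$ in $m$ rounds, with independent uniform labels $\pm1/2$.

Let $f_v$ equal the majority sign of the labels at each point of $X_v\cap S_v$, and zero elsewhere. Then $f_v\in M_v$. The comparator is $\varepsilon'f$, where $f=\sum_vf_v$. Pad the sequence to $n$ rounds.

**Class.** List the nodes $v_1,v_2,\dots$ in depth-first preorder. Start from $K_0=M_{\rm root}$. The set $K_s$ is the Minkowski sum obtained from $K_{s-1}$ by replacing the summand $M_{v_s}$ as follows:

* if $v_s$ is internal, by the sum of the masks of its two children;
* if $v_s$ is a leaf, by $\{f_{v_s}\}$.

The summands always have disjoint supports, and at most $J+1$ of them are masks. The last set is $\{f\}$. Define
$$K=\mathrm{conv}\bigcup_sK_s\subset[-1,1]^N,\qquad\mathcal F=\varepsilon'K.$$

### E.3 Entropy

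Every point of $K_s$ is the restriction of $f$ to an initial interval, plus a vector $z$ with $\|z\|_\alpha^\alpha\le(J+1)2^\alpha k$. So every point of $K$ has the form $\psi f+z$, where $\psi:[N]\to[0,1]$ is nonincreasing and $z$ obeys the same bound.

For $\delta<1$, round $\psi$ and $z$ toward zero to multiples of $\delta/2$. There are at most $(N+1)^{2/\delta}$ rounded functions $\psi$. Since $\lfloor x\rfloor\le x^\alpha$ for $x\ge0$, the rounded $z$ is $\delta/2$ times an integer vector of $\ell_1$ norm at most $(J+1)4^\alpha k\delta^{-\alpha}$. There are at most $(2N+1)^b$ integer vectors of $\ell_1$ norm at most $b$.

Hence $H(K,\delta)\le CJk\ell\,\delta^{-\alpha}$ for all $\delta>0$. Since $6\alpha\ge5+\alpha$, for large $\lambda$ we get
$$H(\mathcal F,\delta)\le CC_1\,\ell^{5+\alpha}(\lambda\ell^6)^{-\alpha}\delta^{-\alpha}\le\delta^{-\alpha}.$$

### E.4 A mask hides its children

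**Lemma 9.** *Let $v$ be an internal node with children $v',v''$. Condition on $S_v$ and fix $\theta\in\mathbb R^N$. Then*
$$h_{M_{v'}}(\theta)+h_{M_{v''}}(\theta)\le h_{M_v}(\theta)$$
*except with probability $\zeta=\exp\big(-\kappa^2k/(8J^2(2J)^\alpha)\big)$.*

*Proof.* Let $l$ be the depth of $v$. The support function of an intersection is an infimal convolution. So we can write $\theta\mathbf 1_{S_v}=a+b$, with $a,b$ supported on $S_v$, such that
$$h_{M_v}(\theta)=\|a\|_1+r_l\|b\|_q.$$
The vectors $a,b$ do not depend on the thinning at $v$. If $b=0$, the claim holds because the children's masks have disjoint supports in $S_v$ and lie in the unit cube. Otherwise rescale $\theta$ so that $\|b\|_q=1$.

Put $\tau=k/(2J)^\alpha$. Split $b=b'+b''$, where $b'$ contains the entries with $|b_i|^q>1/\tau$. There are at most $\tau$ such entries, so Hölder's inequality gives $\|b'\|_1\le\tau^{1/\alpha}=r/(2J)$.

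Let $Y$ be the sum of $|b''_i|^q$ over the kept coordinates. Then $\mathbb EY\le\kappa$ and $\sum_i|b''_i|^{2q}\le1/\tau$. By Hoeffding's inequality, $Y\le\kappa(1+1/(4J))$ except with probability $\exp(-\tau\kappa^2/(8J^2))=\zeta$.

On this event, use $2^{1/\alpha}\kappa^{1/q}=1$ and $r_{l+1}\le2r$ to obtain
$$\begin{aligned}h_{M_{v'}}(\theta)+h_{M_{v''}}(\theta)&\le\|a\|_1+\|b'\|_1+r_{l+1}\big(\|b''\mathbf 1_{S_{v'}}\|_q+\|b''\mathbf 1_{S_{v''}}\|_q\big)\\&\le\|a\|_1+\frac r{2J}+r_{l+1}2^{1/\alpha}Y^{1/q}\\&\le\|a\|_1+\frac r{2J}+r_{l+1}\Big(1+\frac1{4J}\Big)\le\|a\|_1+r_l.\qquad∎\end{aligned}$$

For large $C_1$ we have $\zeta\le e^{-3\ell}$. Hence $8nQ2^J\zeta\le1$.

### E.5 Simulating the oracle

Consider a simulated game in which all calls made for the rounds of a leaf $v_s$ are answered for the class $\varepsilon'K^{(s)}$, where
$$K^{(s)}=\mathrm{conv}\bigcup_{s'<s}K_{s'}.$$
Both $K^{(s)}$ and $X_{v_s}$ depend only on the thinnings at nodes before $v_s$ and on the labels of earlier leaves. So in the simulated game we may draw the thinnings in preorder, as play proceeds.

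Given all the thinnings, each label is independent of the prediction in its round. By Lemma 6 and (9), the expected regret against $\varepsilon'f$ over the first $mP'$ rounds is at least
$$\frac{P'}2\cdot\frac{\varepsilon'\sqrt m}5\ge\frac{\varepsilon'\sqrt{nP}}{35}.\tag{10}$$

We now compare the simulated and true answers. Condition on the simulated history up to a call $\Phi$ made for the leaf $v_s$, and absorb the factor $\varepsilon'$ into $\Phi$. For $i\ge1$, let $z_i$ minimize $\Phi_i=\Phi+\|\cdot\|_2^2/i$ over $K^{(s)}$. By optimality, there is $\theta_i\in-\partial\Phi_i(z_i)$ with
$$\langle\theta_i,z_i\rangle=h_{K^{(s)}}(\theta_i).$$
This vector is determined by the history, so it is independent of the thinnings not yet drawn.

Apply Lemma 9 at every later internal node, and use $f_v\in M_v$ at the leaves. With probability at least $1-2^J\zeta$,
$$h_{K_{s'}}(\theta_i)\le h_{K_{s'-1}}(\theta_i)\quad\text{for all }s'\ge s.$$
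In that case $h_K(\theta_i)=\langle\theta_i,z_i\rangle$, so $z_i$ also minimizes $\Phi_i$ over $K$.

By Fatou's lemma, this happens for infinitely many $i$ with probability at least $1-2^J\zeta$. On any compact convex set, the minimizers of $\Phi_i$ converge to the least-norm minimizer of $\Phi$. So the simulated and true answers coincide with probability at least $1-2^J\zeta$.

A union bound over the calls shows that the two games agree on the first $mP'$ rounds, except with probability $Q2^J\zeta$. The regret against $\varepsilon'f$ lies in $[-4n,4n]$ in both games. Its expectations therefore differ by at most $8nQ2^J\zeta\le1$. The padding rounds contribute nonnegatively. Together with (10), this proves Proposition 8. ∎

### E.6 Proof of Theorem 5

**(a)** Take $P=\min\{n,N,n^{1/3}N^{2/(3q)}\}$ and $\varepsilon=\sqrt{P/n}$. Then $\varepsilon P=P^{3/2}/\sqrt n\le N^{1/q}$, so Proposition 8 applies. It gives regret at least $P/(35\lambda\ell^6)-1$.

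**(b)** Take $\varepsilon=n^{-1/(2+\bar\alpha)}$ if $\bar\alpha\le2$, and $\varepsilon=n^{-1/\bar\alpha}$ otherwise. Put
$$P=\varepsilon^{-\bar\alpha},\qquad M=\lceil\varepsilon^{-1/\beta}\rceil,\qquad N=M^d.$$
Since $\bar\alpha=1+d/(\beta q)\le d/\beta$, the hypotheses of Proposition 8 hold. Moreover $\varepsilon\sqrt{nP}=n^{\rho(\bar\alpha)}$.

Fix a smooth function $\phi$ supported in $(-1/2,1/2)^d$ with $|\phi|\le\phi(0)=1$. Let $c_1,\dots,c_N$ be the centers of the cubes of side $1/M$ that partition $[0,1]^d$. Map $z\in\mathbb R^N$ to
$$F_z(x)=\sum_iz_i\,\phi(M(x-c_i)).$$
This map is linear, preserves the sup norm, and multiplies the Euclidean norm by a constant. It also satisfies $F_z(c_i)=z_i$.

The bumps have disjoint supports, so for $\|z\|_\infty\le\varepsilon'$,
$$\|F_z\|_{W_\infty^\beta}\le C_{d,\beta}M^\beta\varepsilon'\le1/2,$$
provided $\lambda$ is large in terms of $d$ and $\beta$. The image of the class in Proposition 8 therefore belongs to $\mathfrak C(\alpha,\beta)$.

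A convex-oracle call for the image is a convex-oracle call for the original class. So a learner on $[0,1]^d$, shown the inputs $c_i$, is a learner on $N$ points with the same regret and the same number of calls. Finally, $N\le\mathrm{poly}(n)$ gives $\ell\le C_{d,\beta,\alpha}\log(3nQ)$, and Proposition 8 yields (b). ∎
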